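\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{{\bf Z}_2}
\newcommand{\m}{\mathfrak m}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sc Proof: }}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf A KONTSEVICH THEOREM FOR INTERSECTION GRAPHS}\\
\vspace{.3in}
{\footnotesize ABSTRACT}\\[1ex]
\parbox{4.5in}{\footnotesize Mellor expressed the Conway, HOMFLYPT and
Kauffman weight systems through ranks of adjacency matrices over $\Z$, and so
extended them to all graphs. We pass from weight systems to the invariants
themselves, and from these three examples to all graph weight systems. A
rational function on graphs is the symbol of a finite type invariant of signed
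graphs modulo Reidemeister moves if and only if it satisfies the 1-term
relation and Lando's 4-term relation. The invariants are computed from ranks
over $\Z$ of matrices built from the adjacency matrix.}
\end{center}
\tableofcontents

\section{Introduction}

By Kontsevich's theorem \cite{ko}, the 1-term and 4-term relations are all that
a function on chord diagrams must satisfy to be the symbol of a finite type knot
invariant. Lando \cite{la} found a 4-term relation for graphs, whose solutions
give weight systems by way of the intersection graph. Mellor \cite{me}, building
on Bar-Natan and Garoufalidis \cite{bg}, showed that the Conway, HOMFLYPT and
Kauffman weight systems arise in this way, from the determinant and rank of the
adjacency matrix over $\Z$. His formulas make sense for every graph. However,
they describe only the leading term of an invariant, and they are tied to an
invariant only when the graph comes from a chord diagram.

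Arbitrary graphs have a knot theory of their own, due to Traldi and Zulli
\cite{tz} and to Ilyutko and Manturov \cite{im}. Its objects are signed graphs
modulo three Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$. Our goal is to
prove Kontsevich's theorem in this theory.

\begin{thm}\label{T:main}
Let $w$ be a ${\bf Q}$-valued function on the isomorphism classes of graphs with
$n$ vertices. Then $w$ is the symbol of a function on signed graphs invariant
under $\Omega_2$ and $\Omega_3$ if and only if it satisfies the 4-term relation.
This function can be chosen invariant under $\Omega_1$ as well if and only if
$w$ also satisfies the 1-term relation.
\end{thm}

The invariants are explicit. They are polynomials in the Taylor coefficients of
three families of brackets, each defined by ranks over $\Z$ of matrices built
from the adjacency matrix. So each of Mellor's formulas is, on all graphs, the
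leading term of a rank formula for an invariant, and the same is true of every
other graph weight system.

In section~\ref{S:prelim} we define the moves and symbols. In
section~\ref{S:gen} we reduce the theorem to three families of weight systems:
Mellor's HOMFLYPT and Kauffman families, and a spinor family.
Section~\ref{S:cx} attaches complexes to the adjacency matrix.
Sections~\ref{S:H}, \ref{S:K} and \ref{S:S} use them to integrate the three
families.

{\it Remark:} The closest published result is the extension of the Jones
polynomial to signed graphs in \cite{tz}, which grew out of Zulli's trip matrix
\cite{zu}. Our complexes are modelled on the matrix factorizations of Khovanov
and Rozansky \cite{kr,kr2}. The local relations in sections~\ref{S:H} and
\ref{S:K} are those of Murakami, Ohtsuki and Yamada \cite{moy} and of Kauffman
and Vogel \cite{kv}. The cubic relation in section~\ref{S:S} is the one Wenzl
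\cite{we} found for spinors, and the braid group action it yields is treated in
\cite{kp}. Our task is to realize these relations on graphs with no underlying
diagram. For Khovanov homology modulo 2, dependence on a graph alone goes back
to Bloom \cite{bl}.

\section{Preliminaries}\label{S:prelim}

\subsection{Signed graphs}

A {\it signed graph} is a finite simple graph with a sign $\epsilon_v=\pm1$ at
each vertex. A knot diagram gives one, namely the intersection graph of its
Gauss diagram with the signs of the crossings. The Reidemeister moves become the
following \cite{tz}.
\begin{itemize}
\item[$\Omega_1$] Add or remove an isolated vertex.
\item[$\Omega_2$] Add or remove two vertices of opposite signs, adjacent or not,
which have the same neighbors among the other vertices.
\item[$\Omega_3$] Take vertices $1,2,3$ such that every other vertex is adjacent
to an even number of them. Let $d_i$ count the neighbors of $i$ among the three.
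If the signs $(-1)^{d_i}\epsilon_i$ are not all equal, complement the edges
$12,13,23$.
\end{itemize}
A {\it regular invariant} is a function unchanged by $\Omega_2$ and $\Omega_3$.
Call an $\Omega_3$ move {\it braidlike} if some $d_i$ is odd. In that case we can
number the vertices so that $d_1,d_3$ are odd, $d_2$ is even and
$\epsilon_1=\epsilon_2$.

\begin{lem}\label{L:braid}
Every $\Omega_3$ move is a composite of $\Omega_2$ moves and a braidlike move.
\end{lem}
\pf We may assume there are no edges among $1,2,3$. Add nonadjacent vertices
$3',3''$ with signs $-\epsilon_3,\epsilon_3$, joined to $1$, $2$ and the
neighbors of $3$. Make the braidlike move on $1,2,3'$. Then cancel $3$ against
$3'$. $\Box$

\subsection{Symbols and graph weight systems}

For a set $D$ of vertices of $G$, let $G_D$ be the induced subgraph. For a
function $I$ on signed graphs, let $I(G;D)$ be the sum of
$(\prod_{v\in D}\epsilon_v)I(G)$ over all choices of the signs on $D$. We call
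the vertices of $D$ {\it double points}.

\begin{defn}
$I$ has {\bf symbol} $w$ in degree $n$ if $I(G;D)=w(G_D)$ for every signed graph
$G$ and every set $D$ of $n$ vertices.
\end{defn}
Such an $I$ vanishes when there are more than $n$ double points, so it has
finite type.

For distinct vertices $A,B$, form $G'_{AB}$ by complementing the edge $AB$, and
$\widetilde G_{AB}$ by complementing $AC$ for each neighbor $C\ne A$ of $B$.
Doing both gives $\widetilde G'_{AB}$. The {\it 4-term relation} is
$$w(G)-w(G'_{AB})=w(\widetilde G_{AB})-w(\widetilde G'_{AB}),$$
and we call its solutions {\it graph weight systems}. The {\it 1-term relation}
says that $w$ vanishes on graphs with an isolated vertex. Functions on graphs are
multiplied by the rule $(w_1w_2)(G)=\sum_J w_1(G_J)w_2(G_{V(G)\setminus J})$.

\begin{prop}\label{P:easy}
The symbols of regular invariants satisfy the 4-term relation and are closed
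under products. Such a symbol is the symbol of an invariant of all three moves
if and only if it satisfies the 1-term relation.
\end{prop}
\pf Let $A,B$ be nonadjacent in $G$. Add a vertex $C$, joined to the vertices
adjacent to exactly one of $A,B$, and make all vertices except $A,C$ double
points. The value for $(\epsilon_A,\epsilon_C)=(+,-)$ minus the value for
$(-,+)$ is $w(G)-w(\widetilde G_{AB})$. The move $\Omega_3$ on $A,B,C$ applies to
every term, and turns this into $w(G'_{AB})-w(\widetilde G'_{AB})$. Closure under
products is the Leibniz rule for finite differences.

Invariance under $\Omega_1$ clearly forces the 1-term relation. Conversely, form
$G^*$ by adding, for each vertex of $G$, an isolated vertex of the opposite sign.
Then $G\mapsto I(G^*)$ is invariant under all three moves. Its symbol is $w(G_D)$
plus a combination of values of $w$ on graphs with isolated vertices. $\Box$

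\section{Generators for the Graph Weight Systems}\label{S:gen}

Let $adj(G^J)$ be the adjacency matrix with 1's added on the diagonal at the
vertices of $J$, and let $\nu(G^J)$ be its nullity over $\Z$. Mellor's HOMFLYPT
and Kauffman weight systems are
$$w^H_b(G)=b^{\nu(G)},\qquad w^K_b(G)=\sum_J(-1)^{|J|}b^{\nu(G^J)},$$
and his Conway weight system is $w^H_0$. The {\it spinor weight system} is
$$w^S_b(G)=\sum_{c,c':V(G)\to\{1,\dots,b\}}
(-1)^{\#\{v:\,c_v\ne c'_v\}+\sum_{uv\in E(G)}|f_u\cap f_v|},$$
where $f_v=\{c_v,c'_v\}$ if $c_v\neq c_v'$ and $f_v=\emptyset$ otherwise. All
three are polynomials in $b$.

Call two graphs {\it equivalent} if they are related by isomorphisms and moves
$H\mapsto\widetilde H_{BA}$ with $A,B$ {\it adjacent}. A {\it broom} is a path
with $\ell\ge2$ vertices, together with any number of extra copies of one end
vertex. We use the following known classification. It goes back to
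\cite{bh,ja,se}, and appears with these normal forms in \cite[Theorem 1]{ag}.
\begin{quote}
Every connected graph with at least two vertices is equivalent to a broom or to a
{\it spider}. A spider is a tree made of paths (legs) attached to a center, with
at least one leg of length 1, at most one leg of length 3 or 4, and all other
legs of length 1 or 2.
\end{quote}

\begin{prop}\label{P:gen}
Every graph weight system is a polynomial in the homogeneous components of the
$w^H_b$, $w^K_b$ and $w^S_b$.
\end{prop}
\pf On the graphs with a fixed set $V$ of $n$ vertices, take the Fourier
expansion
$$w(G)=\sum_H\mu(H)(-1)^{|E(G)\cap E(H)|}.$$
The transpose of the linear map $G\mapsto\widetilde G_{AB}$ is
$H\mapsto\widetilde H_{BA}$. So the 4-term relation says exactly that $\mu$ is
constant on equivalence classes. The transform of $w_1w_2$ is
$\sum\mu_1(H_1)\mu_2(H_2)$, summed over the decompositions $H=H_1\sqcup H_2$.
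Hence the indicator function of a disconnected class is a multiple of a product
of indicator functions of lower degree. By induction, it suffices to show that the
transforms of the three families span the functions on connected classes. This is
clear for $n=1$, so let $n\geq2$.

Let $(U,\varphi)$ be a quadratic space over $\Z$ with polar form $\beta$. Suppose
it is nonsingular, meaning that no nonzero $u$ in the radical of $\beta$ has
$\varphi(u)=0$. Let $\mu_U(H)$ count the maps $f:V\to\varphi^{-1}(1)$ with
$\beta(f_u,f_v)=adj(H)_{uv}$. Replacing $f_B$ by $f_A+f_B$ shows that $\mu_U$ is
constant on classes. If $\dim U$ is even and $b=\sum_u(-1)^{\varphi(u)}$, then
$$\sum_{f:V\to U}(-1)^{\sum_{uv\in E(G)}\beta(f_u,f_v)+\sum_{v\in J}\varphi(f_v)}
=b^{\,n+\nu(G^J)}.$$
Indeed, the exponent is the quadratic form $adj(G^J)\otimes\varphi$, so it is
enough to check the blocks $[0]$, $[1]$ and
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, which give $b^2$,
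$b$ and $b^2$. The alternating sum over $J$ shows that $\mu_U$ is proportional to
the transform of $w^K_b$. The case $J=\emptyset$ shows that
$\mu_{U\oplus\langle x^2\rangle}$ is proportional to the transform of $w^H_b$.
Thus every $\mu_U$ lies in our span.

Let $U_H$ be the nonsingular quotient of the form
$\sum x_v^2+\sum_{uv\in E(H)}x_ux_v$ on $\Z^V$. Then $\mu_U(H)\ne0$ exactly when
$U_H$ embeds in $U$. By triangularity, our span contains every function of $U_H$.

Different spiders on $n$ vertices have different $U_H$. Repeated legs of length 1
disappear in $U_H$, and with a single such leg the form is already nonsingular.
Its dimension is odd exactly when there is a leg of length 3. Finally, trading two
legs of length 2 for one of length 4 changes the Arf invariant: in either case
the four vertices split off with isometric complements, and they contribute 0 and
1 respectively. So we can prescribe values on the spiders.

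On connected $H$, the transform of $w^S_b$ is $(-2)^n$ times the number of ways
to assign 2-element subsets of $\{1,\dots,b\}$ to the vertices, so that two of
them share exactly one element precisely when the vertices are adjacent. This too
is constant on classes. A spider which is not a broom contains the induced tree
with legs $1,2,2$. The vertices of that tree would need distinct subsets, which
is impossible since line graphs have no induced $K_{1,3}$. So the transform
vanishes on such spiders. The brooms are the star and those with $4\le\ell\le n$.
The least $b$ giving a nonzero value is 3 for the star and $\ell+1$ for the
others. By triangularity again, we can correct the values on the brooms. $\Box$

\section{Complexes from the Adjacency Matrix}\label{S:cx}

From now on $N\ge16$ is a power of 2, and all modules are over graded
$\Z$-algebras. We write $q^jM$ for $M$ with its degrees raised by $j$, and
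$[j]=(q^j-q^{-j})/(q-q^{-1})$. Linear combinations of modules have coefficients
in ${\bf Q}(\eta)$, where $q=-\eta^2$.

\subsection{Differential modules}

To a vector space $L$ over $\Z$ we attach a graded ring $R(L)$, a derivation $Q$
of odd degree $\delta$, and elements $\omega(a,b)\in R(L)$ for $a,b\in L$. There
are three models.
\begin{itemize}
\item[(H)] $R(L)={\rm Sym}(L)$ with $L$ in degree 2, $\delta=N+1$, $Q=0$, and
$\omega(a,b)=a^Nb+ab^N$.
\item[(K)] $R(L)={\rm Sym}(L)$ with $L$ in degree 1, $\delta=N-1$, $Q\ell=\ell^N$
for $\ell\in L$, and $\omega=0$.
\item[(S)] $R(L)$ has generators $e_i(\ell)$ of degree $2i$ for $0\le i<N$. They
are additive in $\ell$ and satisfy $e_{2i}=e_i^2$ for $0\leq 2i<N$. Here
$\delta=2N-1$, $Q=0$, and
$$\omega(a,b)=\sum_{j+2i=2N-1}\bigl(e_j(a)e_i(b)^2+e_j(b)e_i(a)^2\bigr).$$
\end{itemize}
In model (S) the $e_0(\ell)$ are idempotent, so $R(L)$ is a finite product of
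polynomial rings, and we work one factor at a time. In each model $\omega$ is
biadditive and alternating, and the data are functorial in $L$. We write $R(a,b)$
when $L$ has basis $a,b$.

A {\it d-module with potential} $\omega$ is a graded module, bounded below and
finite-dimensional in each degree, with an additive map $d$ of degree $\delta$
such that $d(rm)=Q(r)m+r\,dm$ and $d^2=\omega$. Morphisms and homotopies are
linear over the ring, and $\simeq$ denotes homotopy equivalence. Potentials add
under tensor product.

The basic example is $K(f,\lambda)$. It is free on $1$ (in degree 0) and $e$,
with
$$d1=\lambda+\frac{\omega+Q\lambda+\lambda^2}{f}\,e,\qquad
de=f+\Bigl(\lambda+\frac{Qf}{f}\Bigr)e,$$
provided these quotients are polynomials. Changing the first basis vector shows
that it depends only on $\lambda$ modulo $f$. Put $K(f)=K(f,0)$. When $Q=0$ we
also write $\{f;g\}$ for $K(f)$ with potential $fg$. Note that
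$\{f;g\}\cong q^{\deg f-\delta}\{g;f\}$.

A {\it reduction} is a surjective morphism whose kernel has a finite filtration
with contractible quotients. Reductions can be composed, restricted to a subring,
and tensored with free d-modules. A free d-module {\it resolves} anything it
reduces to.

\begin{lem}\label{L:red}
{\rm(a)} A reduction $M\to M'$ induces a bijection on homotopy classes of
morphisms from any free d-module. Hence resolutions of homotopy equivalent
d-modules are homotopy equivalent.

{\rm(b)} Suppose $C=C_0\oplus\dots\oplus C_r$ and
$dC_j\subset\bigoplus_{i\ge j-1}C_i$. If the components $\partial:C_j\to C_{j-1}$
of $d$ form a complex which is exact for $j>0$, then $C\to C_0/\partial C_1$ is a
reduction.
\end{lem}
\pf For $C$ free, ${\rm Hom}(C,-)$ is exact and takes contractible d-modules to
acyclic complexes. This gives (a). For (b), filter the kernel by the submodules
$\partial C_{j+1}\oplus\bigoplus_{i>j}C_i$, which are stable under $d$ because
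$d^2=\omega$. The quotients $\partial C_{j+1}\oplus C_{j+1}/\partial C_{j+2}$ are
contracted by $\partial^{-1}$. $\Box$

\medskip
In particular, $K(f,\lambda)\otimes M$ reduces to $(M/fM,\,d+\lambda)$ when $f$ is
not a zero divisor on $M$. We use this constantly to eliminate variables. When
$Q=0$, every finitely generated module killed by $\omega$ (with $d=0$) has a
resolution of finite rank. To see this, add Eisenbud's higher homotopies for
$\omega$ \cite[Theorem 7.1]{ei} to the differential of a finite free resolution.
The sum squares to $\omega$, and (b) applies. In model (S), $K(\ell)$ will mean a
resolution of the quotient by all the $e_i(\ell)$.

The cone of the morphism $K(ff',\lambda)\to K(f,\lambda)$ given by $1\mapsto1$,
$e\mapsto f'e$ has rank two after the two copies of 1 are cancelled. So the Euler
characteristic $\chi$ satisfies
\begin{equation}\label{E:cone}
\chi K(ff',\lambda)=\chi K(f,\lambda)+(-1)^{\deg f}\chi K(f',\lambda+Qf/f)
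\end{equation}
inside any tensor product with finite-dimensional cohomology.

\subsection{The bracket of a graph}

A {\it vertex module} $T(a,b)$ is a free d-module over $R(a,b)$ with potential
$\omega(a,b)$, homotopy equivalent to one of finite rank. Put
$\overline T(a,b)=T(b,a)$. For a graph $G$, let $L$ have basis $x_v$, $v\in V(G)$,
and put
$$y_v=\sum_u adj(G)_{vu}\,x_u,\qquad z_v=x_v+y_v.$$
These are the unmarked and marked rows of Mellor's matrix. Since $adj(G)$ is
symmetric, $\sum_v\omega(z_v,y_v)=0$.

\begin{defn}
Given a vertex module $T_v$ at each vertex, the {\bf bracket} of $G$ is
$\sum_jq^j\dim H^j$, where $H^*$ is the cohomology of the complex
$\bigotimes_vT_v(z_v,y_v)$ over $R(L)$. We extend it multilinearly.
\end{defn}

Each $\dim H^j$ is a nullity minus a rank of finite matrices over $\Z$. Only
finitely many are nonzero, because $H^*$ is finitely generated over the subring of
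squares and is killed by a power of each variable of positive degree. In model (K)
this follows from $\ell^N=d\ell+\ell d$. In the other models, differentiating
$d^2=\omega$ shows that the partial derivatives of $\omega(a,b)$ are
null-homotopic on $T$, and they include a power of each such variable. As $\delta$
is odd, the bracket at $q=-1$ is the Euler characteristic.

A {\it context} for a d-module $M$ over $R(L_0)$ is a free d-module $C$ over
$R(L_0)$ with the same potential. Let $(C|M)\in{\bf Z}((q))$ be the Poincar\'e
series of the cohomology of $C\otimes M$. It is unchanged by reductions and
homotopy equivalences of $M$. We write $M\equiv M'$ if two linear combinations
have the same value in every context.

Such relations can be used inside a bracket. Suppose the complex of $G$ is
$C_0\otimes_{R(L_0)}M$, where $M$ is free, $C_0$ is free over $R(L')$, and
$\phi:L_0\to L'$ is linear. Tensor $C_0$ with the Koszul resolution of the
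equations $\ell=\phi(\ell)$ over $R(L_0\oplus L')$. The result is a context $C$,
independent of $M$, and $C\otimes M$ reduces to the complex of $G$.

\subsection{Bigons and triangles}

The {\it convolution} $T*T'$ is $T(a,s)\otimes T'(a,s+b)$, regarded as a module
over $R(a,b)\subset R(a,b,s)$. It is commutative and associative, has unit $K(b)$,
and respects $\equiv$.

Next let $L_5$ be spanned by $a_i,b_i$ ($i=1,2,3$) with $a_1+a_2+a_3=0$. For
$\{i,j,k\}=\{1,2,3\}$ put $a_i'=b_j+b_k$, and let $R_0$ be the ring of the
4-dimensional span of the $a_i$ and $a_i'$. The {\it triangle}
$\tri{T_1,T_2,T_3}$ is $\bigotimes T_i(a_i,b_i)$ over $R(L_5)$, regarded as a
module over $R_0$. A prime will denote the effect of exchanging each $a_i$ with
$a_i'$. Inside a triangle we abbreviate $K(a)$ and $K(b)$ to $a$ and $b$.

\begin{prop}\label{P:crit}
Let $T_+,T_-$ be combinations of vertex modules such that
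$$T_+*T_-\equiv K(b)\equiv\overline T_+*\overline T_-,\qquad
\tri{T_\epsilon,\overline T_\epsilon,T_{\epsilon'}}\equiv
\tri{T_\epsilon,\overline T_\epsilon,T_{\epsilon'}}'$$
for all signs $\epsilon,\epsilon'$. Then the bracket with $T_{\epsilon_v}$ at each
vertex $v$ is a regular invariant.
\end{prop}
\pf The two vertices $u,v$ of an $\Omega_2$ move have a form $a$ in common. It is
$z$ if they are adjacent and $y$ otherwise. Their remaining forms add up to
$b=x_u+x_v$, and the other vertices involve $x_u,x_v$ only through $b$. So the
pair contributes $T_+*T_-$ or $\overline T_+*\overline T_-$. Replacing this by
$K(b)$ and eliminating $b$ deletes $u$ and $v$.

For $\Omega_3$, put $(a_i,b_i)=(z_i,y_i)$ if $d_i$ is odd and $(y_i,z_i)$ if $d_i$
is even. Then $\sum a_i=0$. The $a_i$ and the forms at the other vertices involve
$x_1,x_2,x_3$ only through their pairwise sums. The move adds $x_j+x_k$ to both
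$a_i$ and $b_i$, so it exchanges $a_i$ with $a_i'$. A braidlike move is therefore
the triangle relation above, and Lemma~\ref{L:braid} gives the rest. $\Box$

\medskip
Say that a regular invariant $I$, with values regular at $\eta=1$, {\it
integrates} $w$ if there is a constant $\kappa\neq0$ such that always
$$I(G;D)=\kappa^{|D|}(\eta-1)^{|D|}\bigl(w(G_D)+O(\eta-1)\bigr).$$
The $n$th Taylor coefficient of $I$ then has symbol $\kappa^nw$ in degree $n$.

\section{The HOMFLYPT Weight System}\label{S:H}

In model (H), put $W=q^{-1}K(b(a+b))$ and $T_\pm=q^{\pm1}K(b)-W$.

\begin{prop}\label{P:H}
This bracket is a regular invariant, and it integrates $w^H_{-N}$.
\end{prop}
\pf {\it Bigons.} Reducing by the monic polynomial $s(s+a)$ gives
$W*W\simeq[2]W$, so $T_+*T_-\equiv K(b)$. With $x=a+b$ we have
$K(a)=\{a;x^N+xa^{N-1}\}$ and $\overline W=q^{-1}\{ax;x^{N-1}+a^{N-1}\}$. Reducing
by $a$ gives $K(a)*K(a)\simeq[N]K(a)$ and $K(a)*\overline W\simeq[N-1]K(a)$.

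In $\overline W*\overline W$, let the two values of $x$ be $t$ and $t+b$, and
reduce by $\pi(t)=(t+b)^{N-1}+a^{N-1}$. One half of the remaining differential is
multiplication by $at$ on $q^{1-N}R(a,b)[t]/(\pi)$. It sends the basis
$1,\dots,t^{N-3},(\pi(t)+\pi(0))/t$ to $at,\dots,at^{N-2},a\pi(0)$, and it
determines the other half. Since $a\pi(0)=\omega/b$, we get
$\overline W*\overline W\simeq[N-2]K(a)+K(b)$. Hence
$\overline T_+*\overline T_-\equiv K(b)$.

{\it Triangles.} Put $t_i=a_i+a_i'$ and $s=a_2+b_2$. The quadrics at the three
vertices are
$$f_1=s^2+a_1s+t_3(t_3+a_1),\qquad f_2=a_2s,\qquad f_3=s^2+a_3s+t_1(t_1+a_3).$$
Their sum is $c=t_2(t_2+a_1)+t_1a_2$, which is irreducible and equals $c'$. Each
of the eight terms of the triangle resolves a complete intersection. With
$A=q^{-1}R_0/(c,a_2)$ we read off
$$\tri{b,a,W}\equiv\tri{W,a,b}\equiv A,\qquad\tri{W,a,W}\equiv[2]A,\qquad
\tri{b,\overline W,b}\equiv A',$$
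$$\tri{W,\overline W,W}\equiv A+q^{-3}R_0/(c,r),\qquad r=a_2t_3(t_3+a_1),$$
using the basis $1,s$ for the last. Here $r+r'=t_3c$, so the ideal $(c,r)$ is
fixed by priming. So are the ideals $(a_2,a_2')$ of $\tri{b,a,b}$ and
$(a_2(a_2+a_3'),a_2'(a_2'+a_3))$ of $\tri{b,\overline W,W}$, and likewise the
ideal of $\tri{W,\overline W,b}$. The two sides of the triangle relation therefore
differ by $A-A'$ times
$$q^\epsilon([2]-q^\epsilon-q^{\epsilon'})+q^{\epsilon+\epsilon'}-1=0.$$

{\it Symbol.} A double point carries $(q-q^{-1})K(y_v)$. At $q=-1$, equation
(\ref{E:cone}) replaces $T_\pm$ by $K(x_v)$, which deletes $v$. In $G_D$,
eliminate a maximal independent set of the $y_v$. There remain $\nu(G_D)$ factors
$\{0;x_v^N\}$. By the symmetry of $adj(G_D)$, these $x_v$ are coordinates on its
kernel. So the bracket is $[N]^{\nu(G_D)}$, which is $(-N)^{\nu(G_D)}$ at $q=-1$.
$\Box$

\section{The Kauffman Weight System}\label{S:K}

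In model (K), put $f=ab(a+b)$, $\lambda=a^{N-2}b$ and
$$W=q^{-1}K(f,\lambda),\qquad T_\pm=W-q^{\pm1}K(b)-q^{\mp1}K(a).$$
Let $\theta=Qf/f=a^{N-1}+b^{N-1}+(a+b)^{N-1}$. In $K(f,\lambda)$ we have
$d1=\lambda+a^{N-4}\theta e$, and modulo $a^2$
\begin{equation}\label{E:lin}
d1=0,\qquad de=a(b^2+b^{N-2}e).
\end{equation}
Since $\lambda=ab^{N-2}$ modulo $f$, we have $\overline W\cong W$ and
$\overline T_\pm\equiv T_\mp$.

\begin{lem}\label{L:bigon}
We have $K(a)*K(a)\simeq([N-1]+1)K(a)$, $K(a)*W\simeq([N-2]+[2])K(a)$, and
$$W*W\simeq[2]W+([N-3]+1)K(a).$$
The two copies of $W$ are included by maps of the form $\iota$ and $s^2\iota$.
\end{lem}
\pf For the first two, reduce by $a$ and note that the cohomology of $(\Z[s],Q)$
has basis $1,s^2,\dots,s^{N-2}$.

In $W*W$, use subscripts 1 and 2 for the factors at $s$ and $s+b$. Then
$f=f_1+f_2$ and $\lambda=\lambda_1+\lambda_2$. The polynomial $\theta+\theta_1$
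vanishes on the three factors of $f_2$, so $\theta+\theta_1=rf_2$ for some $r$.
From $\theta f=\theta_1f_1+\theta_2f_2$ we get $\theta+\theta_2=rf_1$. From
$Q\theta=\theta^2$ we get $Qr=r(\theta+\theta_1+\theta_2)$. These identities show
that
$$1+a^{N-4}re_1e_2\qquad\mbox{and}\qquad e_1+e_2+re_1e_2$$
span a copy of $K(f,\lambda)$. Multiplying by $1$ and $e_1$, with $e_1^2=0$, gives
$W*W\cong q^{-1}W\otimes_{\Z[a]}Y$, where $Y=K(f_1)$ over $\Z[a,s]$.

Put $p=s(s+a)$. Over $\Z[a]$, the module $Y$ is the direct sum of the following
submodules, since the listed elements give a basis modulo $a$:
\begin{itemize}
\item the spans of $1$ and of $s^2$;
\item the contractible spans of $v,dv$, for $v=s^j$ or $s^je_1$ with $j$ odd;
\item the spans of $e_1,de_1/a$ and of $s^{2i}pe_1,s^{2i}p^2$ for
$0\le i\le N/2-3$. These are $q^2K(a),q^4K(a),\dots,q^{N-2}K(a)$.
\end{itemize}
Finally, $W\otimes K(a)\simeq(q^{-1}+q^{3-N})K(a)$. $\Box$

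\medskip
Over $R_0$, put $P=K(a_1)\otimes K(a_2)$ and $A_i=K(a_i)\otimes W(a_j,a_i')$, where
$j\ne i$.

\begin{lem}\label{L:tri}
$\tri{W,W,W}\simeq A_1+A_2+A_3+[N-4]P+q^{-3}\Delta_0$, where
$\Delta_0\simeq\Delta_0'$.
\end{lem}
\pf Let $\Delta=\bigotimes K(f_i,\lambda_i)=q^3\tri{W,W,W}$, with $s=b_2$, and let
$\m$ be the graded maximal ideal of $R_0$. The cohomology of $\Delta/\m\Delta$ is
the exterior algebra on $e_1,e_2,e_3$ over $\Z[s^2]/(s^N)$.

{\it Step 1: the summands $A_i$ and $P$.} Let $C$ be free over $R_1[a]$, let $F$
be free over $R_1$, and let $\phi:F\to C/aC$ be a morphism. Lift $\phi$ to a map
into $C$ whose coordinates do not involve $a$. Then
$$e\otimes v\mapsto\phi(v),\qquad1\otimes v\mapsto(d\phi(v)+\phi(dv))/a$$
is a morphism to $C$ from a shift of $K(a,a^{N-1})\otimes F\cong K(a)\otimes F$.

Apply this with $a=a_1$. The quotient $\Delta/a_1\Delta$ is the sum of two copies
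of the bigon of Lemma~\ref{L:bigon}, with coefficients $1$ and $e_1$. Take
$\phi=e_1\iota$. We get a morphism $q^3A_1\to\Delta$. By (\ref{E:lin}), modulo
$a_1$ it sends $1\otimes v$ to $b_1^2\iota(v)$ plus a multiple of $e_1$. Since
$b_1^2=s^2+(a_3')^2$, projection onto the summand $s^2\iota$ of the first copy
recovers $v$. By Lemma~\ref{L:red}(a), this projection lifts to a left inverse up
to homotopy. The same holds for $A_2$ and $A_3$.

Next apply the construction twice, starting from the cycles $s^{2j}e_1e_2$ and
$s^{2j}e_1e_2e_3$ of $\Delta/(a_1,a_2)\Delta$, for $0\le j\le N/2-3$. We get a
morphism $q^3[N-4]P\to\Delta$. By (\ref{E:lin}), the generators 1 of the copies of
$P$ go to $s^{2j+4}$ and $s^{2j+4}(e_1+e_2+e_3)$ modulo $(\m,s^N)$. Taking the
coefficients of $s^{2j+4}$ and $s^{2j+4}e_3$ gives morphisms from $\Delta$ to shifts
of $R_0/(a_1,a_2)$. The resulting matrix is the identity modulo $\m$.

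The $A_i$ and $P$ resolve distinct cyclic modules, and each has endomorphism ring
$\Z$ up to homotopy. An endomorphism of a sum of their shifts is therefore
invertible as soon as its blocks between isomorphic summands are. So the sum of
our morphisms splits, and we obtain a complement $\Delta_0$. Our morphisms have no
constant term, so the constant term $\Delta\to\Z$ is nonzero on $\Delta_0$.

{\it Step 2: the shape of $\Delta_0$.} After cancelling contractible summands we
may assume $d\Delta_0\subset\m\Delta_0$. Put $u=q^{4-N}$. Subtracting the known
summands from the cohomology of $\Delta/\m\Delta$ shows that $\Delta_0$ has graded
rank
$$(1+u)\Bigl((1+u)^2\sum_{j<N/2}q^{2j}-3(q^2+u)-(q^2+u)^2\sum_{j<N/2-2}q^{2j}\Bigr)
=(1+u)(1+q^2u).$$
So it has generators $g_0,g_1,g_2,g_3$ of degrees $0,4-N,6-N,10-2N$. Let
$\lambda_0,\alpha,\beta$ be the coefficients of $g_0$ in $dg_0,dg_1,dg_2$. For
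degree reasons, $dg_3=\beta^*g_1+\alpha^*g_2+(\cdots)g_3$. Here $\alpha,\alpha^*$
have degree 3 and $\beta,\beta^*$ have degree 5, and $d^2=0$ gives
$\alpha\beta^*=\beta\alpha^*$.

Put $\xi_k=\sum_i(a_i^{2^k}b_i+a_ib_i^{2^k})$ for $k=1,2$. These lie in $R_0$ and in
the ideal $(f_1,f_2,f_3)$. They are coprime: setting $b_3=0$, the cubic
$\xi_1=f_1+f_2$ is smooth, hence irreducible, and modulo it $\xi_2$ is $f_1$ times
a nonzero quadric.

The homotopy $1\mapsto fe$, $e\mapsto0$ shows that $f^2$ is null-homotopic on
$K(f,\lambda)$. So $\xi_1^2$ and $\xi_2^2$ are null-homotopic on $\Delta$, and
hence on $\Delta_0$. As $N\geq16$, the homotopies have negative degree. Evaluating
them on $g_0$ gives $\xi_k^2\in(\alpha,\beta)$, and evaluating them on $g_3$ gives
$\xi_k^2\in(\alpha^*,\beta^*)$. Hence $\alpha,\beta$ are coprime and
$(\alpha^*,\beta^*)=(\alpha,\beta)$. By Lemma~\ref{L:red}(b), $\Delta_0$ resolves
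$(R_0/(\alpha,\beta),\,Q+\lambda_0)$.

{\it Step 3: symmetry.} Choose $\ell_i\in\{a_i,b_i,a_i+b_i\}$, with $\ell_i\neq a_i$
for some $i$. Setting the $\ell_i$ and $e_i$ to zero gives a morphism from $\Delta$
to the ring of a plane in ${\rm Spec}\,R_0$, with differential $Q+\sum\lambda_i$.
The following 15 planes occur:
$$\begin{array}{l|l}
\mbox{plane}&\sum\lambda_i\\\hline
\{a=0\},\ \{a'=0\},\ \{a_i=a_i'=0\}&0\\
\{a_i=0,\ a_i'=a_j\}&a_j^{N-1}\\
\{a_i'=0,\ a_i=a_j'\}&(a_j')^{N-1}\\
\{a_j'=a_k,\ a_k'=a_j\}&a_j^{N-1}+a_k^{N-1}\\
\{a'=a\}&a_1^{N-1}+a_2^{N-1}+a_3^{N-1}
\end{array}$$
Each of these morphisms sends $g_0$ to its constant term 1, and sends
$g_1,g_2,g_3$ to 0 for degree reasons. So $\alpha$ and $\beta$ vanish on the planes,
and $\lambda_0$ restricts as in the table. A complete intersection of degree 15
which contains 15 planes is their reduced union. Thus the table determines
$(R_0/(\alpha,\beta),Q+\lambda_0)$, and the table is unchanged by priming. $\Box$

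\begin{prop}\label{P:K}
This bracket is a regular invariant, and it integrates $w^K_N$.
\end{prop}
\pf Lemma~\ref{L:bigon} gives $T_+*T_-\equiv K(b)$. Up to sign, the entries of the
triangle are $q^{\tau_i}K(a)+q^{-\tau_i}K(b)-W$, with the signs $\tau_i$ not all
equal. An entry $a$ turns the other two into a bigon, and an entry $b$ eliminates
$s$. Listing first the entry in position $i$, we get
$$\tri{a,a,a}\equiv([N-1]+1)P,\quad\tri{a,a,b}\equiv P,\quad
\tri{a,a,W}\equiv([N-2]+[2])P,$$
$$\tri{a,b,W}\equiv A_i,\qquad\tri{a,W,W}\equiv[2]A_i+([N-3]+1)P,$$
$$\tri{b,b,b}\equiv P',\qquad\tri{W,b,b}\equiv A_i'.$$
The terms $\tri{a,b,b}\equiv K(a_i)\otimes K(a_i')$ and
$\tri{b,W,W}\equiv W(a_j,a_k')\otimes W(a_k,a_j')$ are fixed by priming. Now use
Lemma~\ref{L:tri}. In the difference of the two sides of the triangle relation,
$A_i-A_i'$ has coefficient
$$q^{\tau_i}([2]-q^{-\tau_j}-q^{-\tau_k})+q^{-\tau_j-\tau_k}-1=0.$$
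When two of the $\tau_i$ are $+1$, the coefficient of $P-P'$ is
\begin{multline*}
q([N-1]+1)+q^3+2q^{-1}-(q^2+2)([N-2]+[2])\\
+(2q+q^{-1})([N-3]+1)-q^{-1}-[N-4]=0.
\end{multline*}
The other case follows on inverting $q$. So Proposition~\ref{P:crit} applies.

A double point carries $(q^{-1}-q)(K(y_v)-K(z_v))$. Two applications of
(\ref{E:cone}) give $\chi W=\chi K(a+b)-\chi K(a)-\chi K(b)$, so at $q=-1$ the
other vertices are deleted. Consider the term with $K(z_v)$ on $J\subset D$ and
$K(y_v)$ on $D\setminus J$. It reduces to a complex with $d=Q$, having
$\nu=\nu(G_D^J)$ variables and $2^\nu$ generators of even degree. Its Euler
characteristic is $(N/2)^\nu2^\nu=N^\nu$. $\Box$

\section{The Spinor Weight System}\label{S:S}

We now use model (S). Here there is no short skein relation to guide us. The
crossing will be a polynomial, of degree up to $2N$, in one vertex module $B$.

\subsection{The module $B$ and its spectrum}

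A {\it point} is a sequence $(e_0,\dots,e_{N-1})$ with $e_{2i}=e_i^2$, and points
are added termwise. Each $a\in L$ is a point, and so is
$\gamma(t)=(1,t,\dots,t^{N-1})$ for $t$ of degree 2. Put
$$p_a(t)=\sum_ie_i(a)t^{N-1-i},\qquad h(t,s)=p_{\gamma(s)}(t)=\frac{t^N+s^N}{t+s}.$$
Cancelling the terms $e_{2i}=e_i^2$ shows that
$\omega(a,\gamma(t))=p_a(t)\,(tp_a(t)+t^N)$. So we put
$$(p)_t=q^{2-N}\{p;\,tp+t^N\}.$$
Let $B$ be the product of $(p_a(t))_t$ with the Koszul resolution of the equations
$b=\gamma(t)$ over $R(a,b)[t]$, regarded as a module over $R(a,b)$.

Let $\Lambda$ be a graded polynomial ring. Consider the graded
$\Lambda\otimes R(b)$-modules which are free of finite rank over $\Lambda$. We
multiply them by tensoring over $\Lambda$, with $b$ acting as the sum of its two
actions. Let ${\cal R}$ be their Grothendieck ring with respect to direct sums.
By the Krull--Schmidt theorem, identities in ${\cal R}$ come from isomorphisms of
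modules. For a monic homogeneous $g\in\Lambda[t]$ of degree $r$, let
$V_g=\Lambda[t]/(g)$, with $b$ acting as $\gamma(t)$, and let
$X_g=q^{1-r}V_g\in{\cal R}$.

The convolution power $B^k$ resolves $X_g^k$. Here $g=tp_a+t^N$ has degree $N$ on
the factor $e_0(a)=0$, and $g=p_a$ has degree $N-1$ on the factor $e_0(a)=1$. In
particular $B^k$ is a vertex module.

\begin{lem}\label{L:green}
{\rm(a)} If $f=(t+s)m$, with $m$ monic and $s\in\Lambda$, then
$$X_f^2+X_m^2=[2]X_fX_m+1.$$
{\rm(b)} If $g$ is a product of $r$ linear factors, then $\prod_j(X_g-[j])=0$,
where $j=-r,-r+2,\dots,r$.
\end{lem}
\pf (a) Call the two variables $t,t'$. We use only that $b$ acts by symmetric
multiples of $t+t'$, so we may translate to make $s=0$. The tensor product of the
maps $t:q^2V_m\to V_f$ and $V_f\to V_m$ is a complex
$$q^2V_m\otimes V_f\xrightarrow{(t,1)}(V_f\otimes V_f)\oplus(q^2V_m\otimes V_m)
\xrightarrow{(1,t)}V_f\otimes V_m.$$
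Its only cohomology is $q^{2\deg_t m}\Lambda$, in the middle, with $b=0$. So it
suffices to split both maps.

Let $\partial F=(F(t,t')+F(t',t))/(t+t')$. For monic $g$ put
$$\partial_gF=\partial F+\partial(g(t))\,\lfloor F(t,t)/g(t)\rfloor,$$
where $\lfloor\ \rfloor$ is the quotient in polynomial division. (This operator is
suggested by the crossing of the nil-Brauer category \cite{bww}.) Modulo
$(g(t),g(t'))$, the element $\partial(g(t))$ is killed by $t+t'$. It follows that
$\partial_g$ is well defined on $V_g\otimes V_g$ and commutes with the action of
$b$. We have $\partial(t'F)+t\,\partial F=F$ and
$\partial(f(t))+t\,\partial(m(t))=m(t')$. Hence
$$\partial_f(t'F)+t\,\partial_mF=F\quad\mbox{in }V_f\otimes V_m.$$
In the same way, $\partial_f(tF)+t'\partial_mF=F$ in $V_m\otimes V_f$. These
identities split the two maps.

(b) Use induction on $r$, starting from $X_1=0$. On the eigenspace where
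$X_m=[j]$, part (a) reads $(X_f-[j+1])(X_f-[j-1])=0$. $\Box$

\medskip
Adjoining the roots of $g$ is a free extension of $\Lambda$. It multiplies the
value in any context by a fixed polynomial, which is nonzero even at $q=-1$. So
(b) gives
\begin{equation}\label{E:poly}
\prod_{|j|\le N}(B-[j])\equiv0.
\end{equation}
Let $\Pi_j$ be the Lagrange polynomial in $B$ which projects to the eigenvalue
$[j]$. At $q=-1$ the numbers $[j]=(-1)^{j-1}j$ remain distinct, so the
coefficients of $\Pi_j$ are regular there.

\begin{lem}\label{L:limit}
$K(a)\equiv c\,\Pi_N$ for some $c\in{\bf Q}(q)$.
\end{lem}
\pf We compute the $q$-adic limit of $(C|B^k)/[N]^k$ in two ways, as $k\to\infty$
with fixed parity. By (\ref{E:poly}), it is $(C|\Pi_N+(-1)^k\Pi_{-N})$.

On the factor $e_0(a)=1$, the limit is 0 for degree reasons, and $K(a)$ is 0 as
well. So let $e_0(a)=0$ and $e_0(b)=k$, and put $V=V_g$. For $j+2i=2N-1$, write
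$t^{2i}=\sum_{l<N}r_{il}t^l$ modulo $g$, and put
$$\rho_j=e_i(b)^2+\sum_lr_{il}e_l(b).$$
These elements kill $V$ and are additive in $b$, so they kill $V^{\otimes k}$.
The element $\omega+\sum_je_j(a)\rho_j$ has the form $\sum_{l<N}c_le_l(b)$, with
$c_l\in R(a)$. It kills $V$, so it is zero. Hence $K(a)$ is
$\bigotimes_j\{e_j(a);\rho_j\}$, and it resolves a shift of
${\cal O}=R(a,b)/(\rho_j)$. The ring ${\cal O}$ is free over $R(a)$, with fiber at
$a=0$
$${\cal O}_0=\Z[e_1,e_3,\dots,e_{N-1}]/(e_i^2:N/2\le i<N).$$

We claim that high tensor powers of the fiber $V_0=\Z[t]/(t^N)$ are free over
${\cal O}_0$ in low degrees (compare \cite{bk}). The socle of ${\cal O}_0$ is
spanned by $e_1e_2\cdots e_{N-1}$. It does not kill $1\in V_0^{\otimes N}$, since
the monomial $t_1t_2^2\cdots t_{N-1}^{N-1}$ occurs once in the result. So 1
generates a free submodule. As ${\cal O}_0$ is self-injective,
$V_0^{\otimes N}={\cal O}_0\oplus M$, with $M$ in positive degrees. As
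${\cal O}_0$ is a Hopf algebra, the product of a free module with any module is
free. Thus for $k\ge Nm$, the module $V_0^{\otimes k}$ is a free module plus a
module lying in degrees $\ge m$.

Lifting generators gives a map from a free ${\cal O}$-module to $V^{\otimes k}$
which is bijective in degrees below $m$. Since $C$ is bounded below,
$$\frac{(C|B^k)}{[N]^k}=\frac{(C|V^{\otimes k})}{({\rm rk}\,V)^k}\longrightarrow
\frac{(C|{\cal O})}{{\rm rk}\,{\cal O}},$$
where rk is the graded rank over $R(a)$. The two parities of $k$ give the two
factors $e_0(b)=0,1$ of $K(a)$, with the same constant. Adding them proves the
lemma. $\Box$

\subsection{The crossing}

Put
$$\sigma=\sum_{|j|\le N}(-1)^{j(j+1)/2}\,\eta^{-j^2}\,\Pi_j,\qquad
T_\pm=\sigma^{\pm1}.$$

\begin{lem}\label{L:slide}
For every polynomial $\phi$ and each sign $\epsilon$,
$$\tri{T_\epsilon,\overline T_\epsilon,\phi(B)}\equiv
\tri{T_\epsilon,\overline T_\epsilon,\phi(B)}'.$$
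\end{lem}
\pf Put $(u_1,u_2,v_1,v_2)=(a_1,a_3',a_2',a_2)$. To a word
$B_{c_1}\cdots B_{c_r}$ in two letters $B_1,B_2$, attach the d-module
$$\bigotimes_k\Bigl(p_{u_{c_k}}(t_k)+\sum_{l<k,\ c_l\ne c_k}h(t_k,t_l)\Bigr)_{t_k}
\quad\mbox{over }R(u_1,u_2)[t_1,\dots,t_r].$$
Make it an $R_0$-module by letting $v_c$ act as $\sum_{c_k=c}\gamma(t_k)$. Its
potential is $\omega(u_1,v_1)+\omega(u_2,v_2)+\omega(v_1,v_2)$ for every word.
Eliminating $b_1,a_2,b_3$ shows that
$$\tri{B^i,\overline{B^j},B^k}\equiv B_1^iB_2^jB_1^k,\qquad
\tri{B^i,\overline{B^j},B^k}'\equiv B_2^kB_1^jB_2^i.$$

Take several letters $B_1$ in a word, with variables $t_k$, and suppose no $B_2$
lies between them. The other letters and the context involve these variables only
through $b=\sum\gamma(t_k)$. So Lemma~\ref{L:green}(b) shows that (\ref{E:poly})
holds for $B_1$ inside any word, and likewise for $B_2$. We claim that, also inside
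any word,
\begin{equation}\label{E:serre}
B_1B_1B_2+B_2B_1B_1\equiv[2]B_1B_2B_1+B_2,
\end{equation}
and likewise with 1 and 2 exchanged.

A change of basis gives
$\{f_1;g_1\}\otimes\{f_2;g_2\}\cong\{f_1+f_2;g_1\}\otimes\{f_2;g_1+g_2\}$.
Conjugation by $1+se_1e_2$ adds $sf_2$ to $g_1$ and $sf_1$ to $g_2$. Applying
these in turn gives, for any $p,p^*$,
\begin{equation}\label{E:row}
(p^*)_s\otimes(p)_t\cong(p+p^*)_s\otimes q^{2-N}\{p;\,(t+s)(p+h(t,s))\}.
\end{equation}
In (\ref{E:serre}), let $t,t'$ belong to the two letters $B_1$ and $s$ to $B_2$,
and apply (\ref{E:row}) to $t$ and to $t'$. The entry at $s$ becomes the sum of the
three entries. This sum is the same in all three words, and it involves $t,t'$ only
through $b=\gamma(t)+\gamma(t')$. At $b=0$ it is the entry of the single letter
$B_2$.

The entry at $t$ is a polynomial $p(t)$ if that letter precedes $B_2$, and
$p(t)+h(t,s)$ if it follows $B_2$. Exactly one of these is monic of degree $N-1$;
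call it $m$. The last factor of (\ref{E:row}) then reduces to $X_m$ in one case and
to $X_{(t+s)m}$ in the other. The same holds at $t'$. So (\ref{E:serre}) follows
from Lemma~\ref{L:green}(a).

We may now compute in the algebra defined by (\ref{E:poly}) and (\ref{E:serre}).
Write $\sigma_c$ for $\sigma$ evaluated at $B_c$. By (\ref{E:serre}), each letter
maps the $[j]$-eigenspace of the other into the $[j\pm1]$-eigenspaces. Comparing
these two components, with $[j\pm1]-q[j]=\pm q^{\mp j}$ and
$[j\pm1]-q^{-1}[j]=\pm q^{\pm j}$, gives
$$\sigma_2B_1\sigma_2^{-1}=-\eta B_1B_2-\eta^{-1}B_2B_1=\sigma_1^{-1}B_2\sigma_1.$$
Hence $\sigma_1\sigma_2B_1=B_2\sigma_1\sigma_2$. Exchanging 1 and 2 gives
$\sigma_1^{-1}\sigma_2^{-1}B_1=B_2\sigma_1^{-1}\sigma_2^{-1}$. So
$\sigma_1^\epsilon\sigma_2^\epsilon\phi(B_1)=
\phi(B_2)\sigma_1^\epsilon\sigma_2^\epsilon$, which is the lemma. $\Box$

\begin{prop}\label{P:S}
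This bracket is a regular invariant, and it integrates $w^S_{2N}$.
\end{prop}
\pf {\it Invariance.} Clearly $T_+*T_-\equiv K(b)$, and Lemma~\ref{L:slide} gives
the triangle relation. By Lemma~\ref{L:limit} we may also take $\phi(B)=K(a)$ in
Lemma~\ref{L:slide}. With $\psi=\sigma*\overline\sigma$, this says
$$\psi(a_1,a_3')\otimes R_0/(a_3)\equiv\psi(a_1',a_3)\otimes R_0/(a_3').$$
Evaluate both sides in the context $C(a_1,a_3')\otimes K(a_1')$, where $C$ is any
context for one vertex and $K(a_1')$ has potential $\omega(a_3,a_1')$. We get
$(C|\psi)=c\,(C|K(b))$, with $c$ independent of $C$. So
$\overline T_+\equiv c\,T_-$. Applying the bar gives $T_+\equiv c\,\overline T_-$,
so $c\ne0$. Hence $\overline T_+*\overline T_-\equiv K(b)$, and
Proposition~\ref{P:crit} applies.

{\it The crossing at $\eta=1$.} The Euler characteristic is additive on exact
sequences, so we may pass to the Grothendieck ring of the modules killed by
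$\omega$, with respect to exact sequences, at $q=-1$. Adjoin the roots
$t_1,\dots,t_r$ of $g$. Then $B=(-1)^{r-1}\sum Y_k$, where $Y_k=V_{t+t_k}$ and
$Y_k^2=1$. So $\Pi_j$ projects to the eigenspace $\sum Y_k=j$. On that eigenspace
$\prod Y_k=(-1)^{(r-j)/2}=(-1)^{j(j+1)/2}$, because $4\mid N$. Thus
$\sigma^{\pm1}=\prod Y_k$ at $\eta=1$.

This product is the module on which $b=\sum\gamma(t_k)$, and we claim that
$\sum\gamma(t_k)=a$. Indeed, $r=e_0(a)$ modulo 2. Moreover, the polynomial
$E(x)=\prod(1+t_kx)=1+\sum_{i\ge1}e_i(a)x^i$ satisfies $xE'=E+E^2$ modulo $x^N$.
So the generating series $xE'/E$ of the power sums is $1+E$ modulo $x^N$, as
claimed. Therefore $T_\pm$ becomes $K(a+b)$ at $\eta=1$, and this deletes the
vertex. Since $\sum j^2\Pi_j=B^2$ at $\eta=1$, a double point carries
$$-2(\eta-1)\,K(a+b)*B^2+O((\eta-1)^2).$$

{\it The symbol.} For a graph $\Theta$, let $\chi(\Theta)$ be the Euler
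characteristic of
$$\bigotimes_{i\in V(\Theta)}\Bigl(\sum_{ij\in E(\Theta)}h(t_i,t_j)\Bigr)_{t_i}.$$
The cohomology is finite-dimensional, as this complex is a reduction of the one
with $B(y_i,x_i)$ at each vertex. The module $K(a+b)*B^2$ at $v$ imposes
$x_v=\gamma(t_v)+\gamma(t_v')$. Since $h(t,t)=0$, the leading coefficient we want
is $(-2)^{|D|}\chi(\Theta_D)$. Here $\Theta_D$ comes from $G_D$ by replacing each
vertex by two adjacent vertices and each edge by four edges.

An isolated vertex of $\Theta$ contributes a factor $-N$. For an edge $\varepsilon$
with variables $t,s$, apply (\ref{E:row}) both with and without the edge. Then
apply (\ref{E:cone}) to $\{p(t+s);p+h\}\cong q\{p+h;p(t+s)\}$. We obtain
$$\chi(\Theta)+\chi(\Theta-\varepsilon)+\chi(\Theta/\varepsilon)=0,$$
where parallel edges of $\Theta/\varepsilon$ are cancelled in pairs. The unique
solution is
$$\chi(\Theta)=(-\tfrac12)^{|V(\Theta)|}\sum_{c:V(\Theta)\to\{1,\dots,2N\}}
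(-1)^{\#\{ij\in E(\Theta):\,c_i\ne c_j\}}.$$
For $\Theta=\Theta_D$ this is $4^{-|D|}w^S_{2N}(G_D)$. $\Box$

\subsection{The universal invariant}

\noindent{\sc Proof of Theorem~\ref{T:main}: } By Propositions~\ref{P:H},
\ref{P:K} and \ref{P:S}, the degree $n$ components of $w^H_b$, $w^K_b$ and $w^S_b$
are symbols of regular invariants, each for infinitely many $b$. They are
polynomials in $b$, so by interpolation they are symbols for all $b$. Symbols are
closed under linear combinations and products, so Proposition~\ref{P:gen} shows
that every graph weight system is a symbol. The remaining assertions are in
Proposition~\ref{P:easy}. $\Box$

\medskip
Let $F_n$ be the rational span of the graphs on $n$ vertices modulo the 4-term
relation. Integrating a basis of each dual space $F_n^*$ gives a universal
invariant.

\begin{cor}
There is a regular invariant $Z$ of signed graphs, with values in $\prod_nF_n$,
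such that $Z(G;D)=G_D+(\mbox{terms of higher degree})$ for all $G$ and $D$.
\end{cor}

{\it Remark:} On knot diagrams, Theorem~\ref{T:main} gives, for every graph weight
system, a finite type invariant with that symbol which is computed from the
adjacency matrix and the signs of the crossings. We have not proved that $Z$ can be
chosen to agree there with the image of the Kontsevich integral in all degrees.

\end{document}
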